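\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\textup{V}}
\newcommand{\C}{\textup{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}

\title{An application of lattices to Frobenius groups of units in group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

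\maketitle

\begin{flushright}
\textit{We hope that this procedure will eventually lead to new \\ counterexamples [\dots], in particular in non-solvable groups}\\
F.~Eisele and L.~Margolis \cite{EM22}, on reversing the lattice method
\end{flushright}

\begin{abstract}
We give inequalities, resembling those of the lattice method, as a sufficient condition for a finite group to embed in the normalized unit group of an integral group ring. With it we show that the Subgroup Isomorphism Problem has a negative answer for every Frobenius group whose kernel has prime order and whose complement has prime power order greater than $2$. In particular the answer is negative for the Frobenius groups of order $20$ and $21$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $\V(\ZZ G)$ be the group of units of augmentation $1$ in its integral group ring. The finite subgroups of $\V(\ZZ G)$ resemble those of $G$ in many respects. For instance, their orders divide the order of $G$ and their exponents divide the exponent of $G$. One way to measure the resemblance is to fix an abstract finite group $T$ and ask whether it can tell the two groups apart.\\

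\noindent\textbf{Subgroup Isomorphism Problem:} Does every finite group $G$ for which $\V(\ZZ G)$ contains a copy of $T$ itself contain a copy of $T$?\\

The answer is positive when $T$ is cyclic of prime power order \cite{CL}, when $T \simeq C_p \times C_p$ \cite{Ki, He08} and when $T \simeq C_4 \times C_2$ \cite{Ma}. The negative answers we know of in the literature come from counterexamples to the isomorphism problem, such as Hertweck's group of order $2^{21} \cdot 97^{28}$ \cite{He01}. See \cite{MdR} for a survey.

The simplest groups not of prime power order are those of order $pq$, for distinct primes $p$ and $q$. For the cyclic ones the problem is the Prime Graph Question, which is the subject of \cite{BM19}. The non-abelian ones were taken up by Pacifici, del R\'io and Vergani \cite{PRV}. They showed that no \emph{solvable} group $G$ is a counterexample when $T$ is a Frobenius group with kernel of prime order and complement of prime power order. We prove that for arbitrary $G$ the answer is negative for all these $T$, except possibly the dihedral ones.

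\begin{theorem}\label{th:main}
Let $p$ be a prime, let $m>2$ be a prime power dividing $p-1$, and let $T = C_p \rtimes C_m$ be the Frobenius group of order $pm$. There is a finite group $G$ such that $\V(\ZZ G)$ has a subgroup isomorphic to $T$, but $G$ has none. The subgroup can be chosen so that each of its elements is conjugate, by a unit of $\QQ G$, to an element of $G$.
\end{theorem}

We obtain the units from a general criterion. Let $G$ and $T$ be finite groups. Suppose that to each $t \in T$ we have assigned an element $t^\natural \in G$ of the same order, whose conjugacy class depends only on the class of $t$. For an ordinary or Brauer character $\varphi$ of $G$ put $\varphi^\natural(t) = \varphi(t^\natural)$. Define a class function on $G \times T$ by
\[
\Theta(g,t) = \begin{cases} |\C_G(g)| & \text{if $g$ is conjugate to $t^\natural$,} \\ 0 & \text{otherwise.} \end{cases}
\]
For a prime $\ell$ let $k_\ell$ be an algebraic closure of $\FF_\ell$. A $\ZZ_\ell[G \times T]$-lattice $L$ turns each $k_\ell G$-module $V$ into a $k_\ell T$-module
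\[ L(V) = (V \otimes_{\ZZ_\ell} L)^G. \]
Let $\varphi_V$ be the Brauer character of $V$. Let $\beta_{L,V}$ be the Brauer character of what remains of $L(V)$ after a maximal projective summand is removed.

\begin{theorem}\label{th:criterion}
Assume that $\Theta$ is a difference of characters of $\QQ[G\times T]$-modules, that $G$ has no irreducible character of degree $2$, and that $\sum_{t \in T} \chi^\natural(t) \neq 0$ for every non-linear irreducible character $\chi$ of $G$. Assume also that for each prime $\ell$ there is a $\ZZ_\ell[G\times T]$-lattice $L$, possibly zero, with the following properties. It is projective over $\ZZ_\ell G$, its character agrees with $\Theta$ on the $\ell$-singular elements, and
\begin{equation}\label{eq:ineq}
\operatorname{Re} \sum_{t \in T,\ \ell \nmid o(t)} \big(\varphi_V^\natural(t) - \beta_{L,V}(t)\big)\, \eta(t^{-1})\ \geq\ 0
\end{equation}
for all simple $k_\ell G$-modules $V$ and all irreducible $\ell$-Brauer characters $\eta$ of $T$.

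Then there is an injective homomorphism $\iota \colon T \to \V(\ZZ G)$ such that $\chi(\iota(t)) = \chi^\natural(t)$ for all $t \in T$ and all characters $\chi$ of $G$.
\end{theorem}

Theorem~\ref{th:criterion} has a parallel in the lattice method of B\"achle and Margolis. In \cite{BM19} the Jordan blocks of a hypothetical unit on the simple modules of a block are compared with the multiplicities of its eigenvalues. This gives inequalities along a Brauer tree, and the unit is excluded because the trivial module leaves no room to satisfy them. The inequalities \eqref{eq:ineq} are a comparison of the same kind, used in the opposite direction. We will satisfy them with equality on the one-dimensional modules and with room to spare on the other modules in non-defining characteristic.

The method of \cite{BM19} was extended to all groups with a Sylow subgroup of prime order in \cite{CM}. It was first reversed by Eisele and Margolis \cite{EM22}, for cyclic groups of units in blocks of defect $1$. Our criterion has no restriction on the defect or on $T$. The passage from local lattices to units of $\ZZ G$ follows Cliff and Weiss \cite{CW} and Eisele and Margolis \cite{EM18}. The room comes from a weak analogue, for Brauer characters, of Gluck's bound on character ratios \cite{Gl}. Its proof adapts two devices from the theory of unitary representations: Mautner's phenomenon, and an averaging over conjugates as used by Bekka \cite{Be}.

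Our group $G$ is a non-split extension of an elementary abelian group by an orthogonal or symplectic group $S$. The group $S$ contains $T$. It also contains an element $w$ which lies in no copy of $T$, although it is conjugate to a generator of the Frobenius complement in the ambient algebraic group. The extension destroys all copies of $T$ but keeps $w$, and in the group ring a lift of $w$ can take the place of the complement.

\section{Preliminaries}

All modules are finitely generated. For a simple $k_\ell G$-module $V$ let $\Phi_V$ be the character of its projective cover. Likewise $\Phi_\eta$ is the projective character belonging to an irreducible Brauer character $\eta$. We use the following facts from \cite[Chapters 16 and 18]{Se}; part (b) is Theorem~37 there.

\begin{proposition}\label{prop:serre}
Let $\Gamma$ be a finite group and $\ell$ a prime.
\begin{enumerate}[label=(\alph*)]
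\item Projective $\ZZ_\ell \Gamma$-lattices with the same character are isomorphic.
\item A rational-valued generalized character of $\Gamma$ which vanishes on the $\ell$-singular elements is an integral combination of characters of indecomposable projective $\ZZ_\ell\Gamma$-lattices.
\item A class function $\psi$ on the $\ell$-regular elements equals $\sum_\eta c_\eta \Phi_\eta$, where $c_\eta = |\Gamma|^{-1}\sum_{\ell \nmid o(g)} \psi(g)\eta(g^{-1})$.
\item For $\ell$-regular $g,g'$, the sum $\sum_\eta \Phi_\eta(g^{-1})\eta(g')$ equals $|\C_\Gamma(g)|$ if $g$ and $g'$ are conjugate, and $0$ otherwise.
\end{enumerate}
\end{proposition}

The next lemma shows that the modules $L(V)$ detect the projective summands of $L$.

\begin{lemma}\label{lem:socle}
Let $L$ be a $\ZZ_\ell[G\times T]$-lattice which is projective over $\ZZ_\ell G$, and let $V$ run over the simple $k_\ell G$-modules.
\begin{enumerate}[label=(\alph*)]
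\item The character of $L$ takes the value $\sum_V \Phi_V(g^{-1})\varphi_{L(V)}(t)$ at an $\ell$-regular element $(g,t)$.
\item If $L$ is projective, then so is every $L(V)$.
\item If $L$ has no non-zero projective summand, then no $L(V)$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k = k_\ell$ and $\bar L = k \otimes L$, so that $L(V) = \Hom_{kG}(V^*, \bar L)$. The multiplicity of the projective cover of $V^*$ in a projective $kG$-module $P$ is $\dim \Hom_{kG}(V^*,P)$. Applying this to the eigenspaces of $t$ on $\bar L$ gives (a). Part (b) is clear for free lattices and passes to summands.

A module for a group algebra over a field has no non-zero projective summand if and only if the socle of the algebra annihilates it. Projective summands of $L/\ell L$ lift to summands of $L$. So in (c) the socle of $\FF_\ell[G\times T]$ annihilates $L/\ell L$, and hence $\soc(kG)\otimes\soc(kT)$ annihilates $\bar L$. Since $\bar L$ is projective over $kG$, the submodule $\soc(kG)\bar L$ is its socle as a $kG$-module. This socle is isomorphic to $\bigoplus_V V^* \otimes L(V)$. Therefore $\soc(kT)$ annihilates every $L(V)$.
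\end{proof}

If $G$ has no irreducible character of degree $2$, then no simple component of $\QQ G$ is a totally definite quaternion algebra. The strong approximation theorem \cite[Theorem~7.12]{PR} then takes the following form.

\begin{theorem}\label{th:approx}
Assume that $G$ has no irreducible character of degree $2$. For each prime $\ell$ let $a_\ell \in \QQ_\ell G$ have reduced norm $1$, with $a_\ell = 1$ for almost all $\ell$. Then there is a unit $a$ of $\QQ G$ such that $a \in (\ZZ_\ell G)^\times a_\ell$ for all $\ell$.
\end{theorem}

Finally we need Steinberg's restriction theorem \cite{St}.

\begin{theorem}\label{th:steinberg}
Let $\mathbf G$ be a simple, simply connected algebraic group, defined and split over a finite field $\FF_r$ of characteristic $q$. Every simple $k_q\mathbf G(\FF_r)$-module is the restriction of a rational $\mathbf G$-module.
\end{theorem}

\section{Proof of the Criterion}

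\begin{proof}[Proof of Theorem~\ref{th:criterion}]
We first realize $\Theta$ at each prime, then over $\QQ$, and finally over $\ZZ$.

\begin{enumerate}[label=(\alph*), wide]
\item \emph{Local lattices.} Fix $\ell$. Write the given lattice $L$ as the direct sum of a projective lattice and a lattice $L_0$ without non-zero projective summands. By Lemma~\ref{lem:socle}, the Brauer character of $L_0(V)$ is $\beta_{L,V}$.

Let $\theta_0$ be the character of $L_0$. The rational-valued generalized character $\Theta$ agrees with $\theta_0$ on the $\ell$-singular elements. Moreover $\theta_0$ is afforded over $\QQ_\ell$, so $\Theta-\theta_0$ has values in $\QQ_\ell$. Proposition~\ref{prop:serre}(b) holds verbatim for characters with values in $\QQ_\ell$, which is the form in which it is stated in \cite[Theorem~37]{Se}. Hence $\Theta - \theta_0$ is an integral combination of characters of indecomposable projective $\ZZ_\ell[G\times T]$-lattices.

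By Proposition~\ref{prop:serre}(d) and Lemma~\ref{lem:socle}(a), on the $\ell$-regular elements we have
\[ (\Theta - \theta_0)(g,t) = \sum_V \Phi_V(g^{-1})\big(\varphi_V^\natural(t) - \beta_{L,V}(t)\big). \]
By Proposition~\ref{prop:serre}(c), the coefficient of $\Phi_{V^*}\Phi_\eta$ in $\Theta-\theta_0$ is therefore $|T|^{-1}$ times the sum in \eqref{eq:ineq}. This coefficient is an integer, so it is non-negative. Non-isomorphic indecomposable projective $\ZZ_\ell[G\times T]$-lattices have no common summand after reduction and extension of scalars to $k_\ell$. Hence $\Theta-\theta_0$ is the character of a projective lattice.

Adding this lattice to $L_0$ gives a lattice $M_\ell$ with character $\Theta$ which is projective over $\ZZ_\ell G$. Since $\Theta$ restricts to the regular character of $G$, Proposition~\ref{prop:serre}(a) shows that $M_\ell \simeq \ZZ_\ell G$ as a $\ZZ_\ell G$-module.

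\item \emph{A rational embedding.} By (a), $\Theta$ is a character. It is also a difference of characters of $\QQ[G\times T]$-modules, so it is afforded by such a module. As a $\QQ G$-module this is $\QQ G$. The action is thus $(g,t)\cdot b = g\, b\, \rho(t)^{-1}$ for a homomorphism $\rho\colon T \to (\QQ G)^\times$. Taking traces gives
\[ \sum_{\chi} \chi(g)\chi(\rho(t)^{-1}) = \Theta(g,t) = \sum_\chi \chi(g)\chi\big((t^\natural)^{-1}\big), \]
where $\chi$ runs over the irreducible characters of $G$. Hence $\chi(\rho(t)) = \chi^\natural(t)$ for all $\chi$. The trivial character shows that $\rho(t)$ has augmentation $1$, and the regular character shows that $\rho$ is injective.

\item \emph{Gluing.} We can identify $M_\ell$ with a lattice in $\QQ_\ell G$ which is stable under the action in (b). It has the form $\ZZ_\ell G\, a_\ell$ for a unit $a_\ell$ of $\QQ_\ell G$, and stability under $T$ means that
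\begin{equation}\label{eq:local}
a_\ell\, \rho(T)\, a_\ell^{-1} \subseteq \ZZ_\ell G.
\end{equation}
For almost all $\ell$ we have $\rho(T) \subseteq \ZZ_\ell G$, and for these we take $a_\ell = 1$ instead.

Condition \eqref{eq:local} is unchanged if we multiply $a_\ell$ on the right by a unit centralizing $\rho(T)$. We claim that such units have arbitrary reduced norm in each simple component $A$ of $\QQ_\ell G$. This is clear if $A$ is commutative. Otherwise let $e \in A$ be the image of the idempotent $|T|^{-1}\sum_t \rho(t)$. It is non-zero because $\sum_t \chi^\natural(t) \neq 0$ for non-linear $\chi$. For $c \in (eAe)^\times$, the unit $1-e+c$ of $A$ centralizes the image of $\rho(T)$, and its reduced norm is that of $c$ in $eAe$. The reduced norm of a central simple algebra over a non-archimedean local field is surjective, so the claim follows.

We may therefore assume that every $a_\ell$ has reduced norm $1$. Let $a$ be given by Theorem~\ref{th:approx}. By \eqref{eq:local}, the elements $\iota(t) = a\rho(t)a^{-1}$ lie in $\QQ G \cap \ZZ_\ell G$ for all $\ell$. So they lie in $\ZZ G$.\qedhere
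\end{enumerate}
\end{proof}

\section{Applications}

From now on $p$ and $m$ are as in Theorem~\ref{th:main}, and $q$ is the prime dividing $m$. Write $T = \langle u\rangle \rtimes \langle v\rangle$ with $vuv^{-1} = u^a$, where $a$ has order $m$ modulo $p$. Let $r = q^f$ with $f$ even and $r \equiv 1 \bmod p$. Later we will take $r$ large.

Choose $\zeta \in \FF_r^\times$ of order $p$. Let $W_1$ be the $\FF_r T$-module with basis $e_i$, $i \in \ZZ/m\ZZ$, and action
\[ ue_i = \zeta^{a^i}e_i, \qquad ve_i = e_{i-1}. \]
We embed $T$ in a simple group $S$ of Lie type as follows.
\begin{itemize}
\item If $q$ is odd, give $W = W_1 \oplus W_1^* \oplus \FF_r$ the symmetric bilinear form $B$ which is the orthogonal sum of the hyperbolic form on $W_1\oplus W_1^*$ and a non-degenerate form on $\FF_r$. Put $S = \Omega(W) \simeq \Omega_{2m+1}(r)$. It contains every isometry of odd order.
\item If $q=2$, give $W = W_1$ the alternating form $B$ with $B(e_i,e_j) = 1$ for $j = i+m/2$ and $B(e_i,e_j) = 0$ otherwise. It is $T$-invariant because $a^{m/2}\equiv -1 \bmod p$. Put $S = \Sp(W) \simeq \Sp_m(r)$.
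\end{itemize}
In both cases $u$ lies in a split maximal torus of $S$.

\begin{lemma}\label{lem:w}
There is an element $w \in S$ of order $m$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item On every simple $k_qS$-module, $v$ and $w$ have the same Jordan form.
\item No subgroup of $S$ isomorphic to $T$ contains $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an element $w$ of order $m$ lies in a copy of $T$ with kernel $\langle u'\rangle$. Then $u'$ is diagonalizable over $\FF_r$. If $b$ is an eigenvector of $u'$ with eigenvalue $\xi \neq 1$, then the vectors $w^ib$ are eigenvectors for the $m$ distinct eigenvalues $\xi^{a^j}$. We choose $w$ so that this is impossible.

Let $q$ be odd. Let $W_2$ be an anisotropic plane, and let $\FF_r C_m$ carry the form for which the group elements are orthonormal. For a suitable form on the last summand, $W$ is isometric to $(\FF_r C_m \otimes W_2)\perp \FF_r$. Let $w$ act as a generator of $C_m$ on the first factor and trivially elsewhere. Both $v$ and $w$ have Jordan blocks of sizes $m,m,1$. As $q$ is odd, they are conjugate in the special orthogonal group over $k_q$ \cite{LS}. So their unipotent preimages in the spin group are conjugate, and (a) follows from Theorem~\ref{th:steinberg}.

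Put $\sigma = 1+w+\dots+w^{m-1}$. For $b \in W$ let $\bar b \in W_2$ be its image under the map induced by the augmentation of $\FF_r C_m$. Then $B(b,\sigma b) = B(\bar b,\bar b)$, and $\sigma b = 0$ if $\bar b = 0$. So $B(b,\sigma b) = 0$ implies $\sigma b = 0$. An eigenvector $b$ as above would have $\sigma b \neq 0$. Since $m$ is odd, none of the $\xi^{a^j}$ equals $\xi^{-1}$, so it would also have $B(b,\sigma b) = 0$. This proves (b).

Now let $q=2$. On $\FF_{r^m}$ consider the quadratic form
\[ Q(b) = \operatorname{Tr}_{\FF_{r^{m/2}}/\FF_r}\big(b^{1+r^{m/2}}\big). \]
Its polar form is non-degenerate, so we may identify $\FF_{r^m}$, with this polar form, with $(W,B)$. The form $Q$ has $(r^{m/2-1}-1)(r^{m/2}+1)$ non-zero zeros, so it is of minus type. Let $w$ be the map $b \mapsto b^r$. It preserves $Q$, and by the normal basis theorem it has a single Jordan block. So does $v$. Thus both are regular unipotent elements and are conjugate in $\Sp_m(k_2)$ \cite{LS}. Again (a) follows from Theorem~\ref{th:steinberg}.

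Given an eigenvector $b$ as above, $W$ would be the orthogonal sum of the $m/2$ planes $\langle w^ib, w^{i+m/2}b\rangle$. These planes are permuted transitively by $\langle w \rangle$, so they are isometric for $Q$. As $m/2$ is even, the Arf invariant of $Q$ would vanish. This contradiction proves (b).
\end{proof}

In characteristic different from $q$ we have no such exact comparison and use an estimate instead. Below, $\varphi_V$ is the ordinary character of $V$ if the characteristic is $0$.

\begin{lemma}\label{lem:roomS}
Let $\delta>0$. If $r$ is large enough, then every non-trivial simple $S$-module $V$ over an algebraically closed field of characteristic $\ell \neq q$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item As a $\langle u\rangle$-module, $V$ has a free summand of codimension at most $\delta\dim V$.
\item $|\varphi_V(g)| \leq \delta \dim V$ for every $q$-element $g \neq 1$ of $S$.
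\end{enumerate}
Here $\ell=0$ is allowed, and the bound on $r$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Put $n = \dim V$. Let $X_\alpha$ be the root subgroups of $S$ for a split maximal torus containing $u$, and put $L_\alpha = \langle X_\alpha, X_{-\alpha}\rangle$. This is a quotient of $\SL_2(r)$, and we write $h_\alpha(c)$, $c \in \FF_r^\times$, for its diagonal elements. For subspaces $V_1,V_2 \subseteq V$ write $V_1 \lesssim V_2$ if $V_1 \cap V_2$ has codimension $O(n/\sqrt r)$ in $V_1$. The implied constants depend only on $m$. Our first aim is
\begin{equation}\label{eq:root}
\dim V^{X_\alpha} = O(n/\sqrt r) \quad \text{for all roots } \alpha.
\end{equation}

Suppose that the roots $\alpha$ and $\gamma$ are not orthogonal. Then $h_\alpha(c)$ acts on $X_\gamma \simeq \FF_r$ as multiplication by $c^{\pm1}$ or $c^{\pm 2}$. So a subgroup $D \leq \FF_r^\times$, acting through $h_\alpha$, has orbits of length at least $|D|/2$ on the non-trivial characters of $X_\gamma$. Decomposing into eigenspaces of $X_\gamma$, we get
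\begin{equation}\label{eq:orbit}
\dim \big(V'/V'^{X_\gamma}\big)^D \leq 2\dim V'/|D|
\end{equation}
for every module $V'$ of a subgroup containing $X_\gamma$ and $h_\alpha(D)$. Taking $D = \FF_r^\times$ gives $V^{L_\alpha} \lesssim V^{X_\gamma}$.

Next we show that $V^{X_\alpha} \lesssim V^{L_\alpha}$. Put $X = X_\alpha$ and $\bar V = V/V^{L_\alpha}$. Then $\bar V^{X} = V^{X}/V^{L_\alpha}$, and $\bar V^{L_\alpha} = 0$ because $L_\alpha$ is perfect. We add up the contributions to $\dim \bar V^X$ of the composition factors of the $L_\alpha$-module $\bar V$.

On a non-trivial factor $X$ acts non-trivially, so the factor has dimension at least $(r-1)/2$. If it has non-zero $X$-fixed vectors, it is a quotient of a module induced from a linear character of the Borel subgroup. Its $X$-fixed space then has dimension at most $2$. So the non-trivial factors contribute at most $4n/(r-1)$.

For the trivial factors let $D$ be the largest subgroup of $\FF_r^\times$ of order not divisible by $\ell$. As $r-1 = (\sqrt r-1)(\sqrt r+1)$ and the two factors have greatest common divisor at most $2$, we have $|D| \geq (\sqrt r-1)/2$. The number of trivial factors is at most $\dim (\bar V^{X})^{D}$. The Weyl element of $L_\alpha$ maps this space into $(\bar V^{X_{-\alpha}})^D$, and $\bar V^{X_{-\alpha}} \cap \bar V^X = \bar V^{L_\alpha} = 0$. So the space embeds in $(\bar V/\bar V^X)^D$, which has dimension $O(n/\sqrt r)$ by \eqref{eq:orbit}.

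We have shown that $V^{X_\alpha} \lesssim V^{X_\gamma}$ whenever $\alpha$ and $\gamma$ are not orthogonal. The root system is irreducible, so this holds for all $\alpha$ and $\gamma$. Hence $V^{X_\alpha} \lesssim \bigcap_\gamma V^{X_\gamma} = V^S = 0$, which is \eqref{eq:root}.

The element $u$ acts on some $X_\alpha$ as a scalar of order $p$. It then permutes the non-trivial characters of $X_\alpha$ freely, so $V$ is the sum of $V^{X_\alpha}$ and a free $\langle u\rangle$-module. This gives (a).

For (b) let $U$ be the Sylow $q$-subgroup generated by the positive root subgroups, and put $\tau = \varphi_V/n$. The restriction of $\varphi_V$ to $U$ is the character of a unitary representation. Let $g_1,\dots,g_s \in U$ be distinct $S$-conjugates of $g$. The Cauchy--Schwarz inequality, applied to the average of the matrices representing them, gives
\begin{equation}\label{eq:CS}
|\tau(g)|^2\ \leq\ \frac{1}{s^2}\sum_{i,j}\tau(g_i^{-1}g_j)\ \leq\ \frac1s + \max_{i \neq j}|\tau(g_i^{-1}g_j)|.
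\end{equation}
We show by induction on $i$ that $\tau$ tends to $0$ uniformly on $Z_i(U)\setminus\{1\}$ as $r \to \infty$. This suffices, since the nilpotency class of $U$ is bounded in terms of $m$.

For odd $q$ the center of $U$ is the root subgroup of the highest root. For $q=2$ it is $X_{2\epsilon_1}\times X_{\epsilon_1+\epsilon_2}$, in the usual notation for type $C$. The torus is transitive on the non-trivial elements of each of these root subgroups $X$. So for $1 \neq g \in X$ we have
\[ 1+(r-1)\tau(g) = r\dim V^X/n, \]
and $\tau(g) \to 0$ by \eqref{eq:root}. Any other non-trivial central element has $r-1$ distinct conjugates under the elements $h_{2\epsilon_2}(c)$. Their quotients lie in $X_{\epsilon_1+\epsilon_2}$, so \eqref{eq:CS} applies.

Now let $g \in Z_{i+1}(U) \setminus Z(U)$, and choose a positive root subgroup $X_\alpha$ which does not centralize $g$. The matrix entries of its elements on $W$ are polynomials of degree at most $2$ in the parameter. So at most two of its elements commute with $g$. Thus $g$ has at least $r/2$ conjugates under $X_\alpha$, and their quotients lie in $Z_i(U)$. Now \eqref{eq:CS} completes the induction.
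\end{proof}

We next build an extension of $S$ which keeps $w$ and destroys all other cyclic subgroups of order $m$. The kernel $N$ is written additively when it is treated as a module.

\begin{lemma}\label{lem:ext}
There is an extension $1 \to N \to G \to S \to 1$, with $N$ an elementary abelian $q$-group, which has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It splits over a cyclic subgroup of order $m$ if and only if that subgroup is conjugate to $\langle w\rangle$.
\item If the image of $h \in G$ in $S$ has order $m$, then $h^m \in (h-1)^{m-2}N$.
\item $G/[N,G] \simeq N/[N,G] \times S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C = \langle c\rangle$ have order $m$ and let $A$ be an $\FF_qC$-module. Then $H^2(C,A) \simeq A^C/(c-1)^{m-1}A$, and the class of an extension is represented by the $m$-th power of any preimage of $c$. For $d \mid m$, its restriction to $\langle c^d\rangle$ is represented by the same element modulo $(c-1)^{m-d}A$.

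Let $A_C$ be the augmentation ideal of $\FF_qC$, which is uniserial of dimension $m-1$. Then $H^2(C,A_C)$ is identified with the socle $(c-1)^{m-2}A_C$. Choose a non-zero class $\omega_C$ in it. It restricts to zero on all proper subgroups of $C$. As $m>2$, it also maps to zero in $H^2(C,A_C/(c-1)A_C)$.

Let $C$ run over the cyclic subgroups of $S$ of order $m$ which are not conjugate to $\langle w\rangle$. Regard $A_C$ as a $C$-submodule of its induced module, and put
\[ N = \bigoplus_C \Ind_C^S A_C, \qquad \omega = \sum_C \operatorname{cor}_C^S(\omega_C) \in H^2(S,N). \]
Let $G$ be the extension with class $\omega$.

Let $D \leq S$ be cyclic of order $m$. By Mackey's formula, the $D$-module $N$ is the direct sum of the modules $\Ind_{D \cap {}^gC}^D({}^gA_C)$, taken over all $C$ and all double cosets $DgC$. The corresponding component of $\operatorname{res}_D \omega$ is the corestriction of the restriction of ${}^g\omega_C$ to $D \cap {}^gC$. This component is zero if ${}^gC \neq D$. If ${}^gC = D$, the summand is a copy of $A_D$ and the component is non-zero, represented by an element of the socle. This proves (a) and (b).

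The map $A_C \to N/[N,G]$ factors through $A_C/(c-1)A_C$. So $\omega$ maps to zero in $H^2(S,N/[N,G])$, which is (c).
\end{proof}

Put $\varepsilon = 1/(2pm)$. Fix $r$ so large that Lemma~\ref{lem:roomS} holds with $\delta = \varepsilon/2$ and that $2/(r-1) \leq \delta$. Let $G$ be as in Lemma~\ref{lem:ext}. Choose a preimage $x \in G$ of $u$ of order $p$, and a preimage $y \in G$ of $w$ of order $m$. Since $S$ is perfect, Lemma~\ref{lem:ext}(c) shows that $G/G' \simeq N/[N,G]$.

\begin{lemma}\label{lem:roomG}
Let $V$ be a simple $G$-module of dimension $n>1$ over an algebraically closed field of characteristic different from $q$. Then $V$ has a free $\langle x\rangle$-summand of codimension at most $\varepsilon n$, and $|\varphi_V(y^j)| \leq \varepsilon n$ whenever $y^j \neq 1$.
\end{lemma}

\begin{proof}
By Clifford's theorem, $S$ acts transitively on the set $\Lambda$ of characters of $N$ occurring in $V$, and their eigenspaces all have the same dimension. Suppose $|\Lambda| = 1$. By Lemma~\ref{lem:ext}(c), $V$ is the tensor product of a linear character of $q$-power order and a non-trivial simple $S$-module. So Lemma~\ref{lem:roomS} applies.

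Suppose $|\Lambda|>1$. The permutation character of $\Lambda$ is the sum of the trivial character and some non-trivial irreducible characters of $S$. The latter have degree at least $(r-1)/2$. By Lemma~\ref{lem:roomS} in characteristic $0$, each of $u$ and $w^j \neq 1$ fixes at most $1+\delta|\Lambda| \leq \varepsilon|\Lambda|$ points of $\Lambda$. The eigenspaces moved by $x$ form a free $\langle x\rangle$-summand. The eigenspaces moved by $y^j$ contribute nothing to $\varphi_V(y^j)$.
\end{proof}

Put $N_0 = \C_N(x)$, so that $N = N_0 \times [N,x]$. By the Frattini argument, $v$ has a preimage $h \in G$ which normalizes $\langle x\rangle$. Since $N_0$ maps onto $G/G'$, we may multiply $h$ by an element of $N_0$ to arrange that $h \equiv y \bmod G'$. We have $h^m \in N_0$. Projecting Lemma~\ref{lem:ext}(b) onto $N_0$ gives
\begin{equation}\label{eq:power}
h^m \in (h-1)^{m-2}N_0.
\end{equation}
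Put $J = N_0\langle h\rangle$ and $H = \langle x\rangle \rtimes J$. The map $G \to S$ restricts to a surjection $\pi\colon H \to T$ with kernel $N_0$. This surjection does not split, but the following module is a substitute for a splitting.

\begin{lemma}\label{lem:Y}
There is a $\QQ H$-module $Y$ on which $x$ acts trivially and whose restriction to $N_0$ is the regular module. For every linear character $\nu$ of $G$, the element $h$ acts on the line $(\nu \otimes Y)^{N_0}$ as $\nu(y)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear character of $N_0$. Its stabilizer in $J$ is $J_\lambda = N_0\langle h^d\rangle$ for some $d \mid m$. If $d=m$, put $\hat\lambda = \lambda$. Otherwise $d \leq m/q \leq m-2$. As $\lambda$ is trivial on $(h^d-1)N_0 = (h-1)^dN_0$, it follows from \eqref{eq:power} that $\lambda(h^m) = 1$. So $\lambda$ extends to a linear character $\hat\lambda$ of $J_\lambda$ with $\hat\lambda(h^d) = 1$.

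Consider the sum of the modules $\Ind_{J_\lambda}^J \hat\lambda$, with $\lambda$ running over representatives of the $J$-orbits. Its restriction to $N_0$ contains each linear character exactly once. For $\lambda \neq 1$, the characters $\lambda,\lambda^2,\dots,\lambda^{q-1}$ lie in distinct orbits because $J$ is a $q$-group. Their extensions are $\hat\lambda,\hat\lambda^2,\dots,\hat\lambda^{q-1}$, and the sum of these is afforded by a rational representation. Hence the whole sum is defined over $\QQ$. Let $Y$ be its inflation to $H$.

For a linear character $\nu$ of $G$, the restriction $\lambda$ of $\nu^{-1}$ to $N_0$ has $d = 1$. So $h$ acts on $(\nu\otimes Y)^{N_0}$ as $\nu(h)\hat\lambda(h) = \nu(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $G$ has a subgroup isomorphic to $T$. As $T$ has no non-trivial normal $q$-subgroup, this subgroup maps isomorphically onto a subgroup of $S$, and the extension splits over a Frobenius complement of the image. By Lemma~\ref{lem:ext}(a), that complement is conjugate to $\langle w\rangle$. This contradicts Lemma~\ref{lem:w}(b).

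To embed $T$ in $\V(\ZZ G)$, put $(u^i)^\natural = x^i$, and put $t^\natural = y^j$ if $t \notin \langle u\rangle$ is conjugate to $v^j$. This respects conjugacy because $hxh^{-1} = x^a$. We verify the hypotheses of Theorem~\ref{th:criterion}, using two rational modules.

The first is $M_y = \QQ G$, with $(g,u^iv^j)$ acting by $b \mapsto gby^{-j}$. Its character agrees with $\Theta$ at $(g,t)$ when $t=1$ or $t \notin \langle u\rangle$.

The second is $M_x = \Ind_\Delta^{G\times T} Y$, where $\Delta = \{(g,\pi(g)) \mid g \in H\} \simeq H$. By Mackey's formula and Lemma~\ref{lem:Y}, its restriction to $G \times\langle u\rangle$ is the permutation module on the cosets of $\langle (x,u)\rangle$. So its character agrees with $\Theta$ on $G\times\langle u\rangle$.

We will use the following estimate repeatedly. Let $V$ be as in Lemma~\ref{lem:roomG}, and let $\ell$ be the characteristic of the field. Let $\beta$ be zero or a Brauer character of $T$ of degree at most $\varepsilon n$, and let $\eta$ be an irreducible Brauer character of $T$. Lemma~\ref{lem:roomG} gives $|\varphi_V^\natural(t)| \leq \varepsilon n$ for all $\ell$-regular $t \neq 1$. Therefore
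\begin{equation}\label{eq:room}
\operatorname{Re}\sum_{\ell \nmid o(t)} \big(\varphi_V^\natural(t)-\beta(t)\big)\eta(t^{-1})\ \geq\ \eta(1)\,n\,\big(1-\varepsilon-2\varepsilon(pm-1)\big)\ >\ 0.
\end{equation}
The same holds for ordinary characters when $\ell = 0$.

\begin{enumerate}[label=(\alph*), wide]
\item \emph{The conditions in characteristic $0$.} Let $\Xi$ be the character of the submodule $(1-u)M_x$. The non-linear irreducible characters of $T$ vanish outside $\langle u\rangle$, so $\Xi(g,t) = 0$ for $t \notin\langle u\rangle$. Also $\Xi(g,u^i)-\Xi(g,1) = \Theta(g,u^i)-\Theta(g,1)$. Let $\Xi'$ be obtained by restricting $\Xi$ to $G\times\langle v\rangle$ and inflating along $T \to \langle v\rangle$. If $\theta_y$ is the character of $M_y$, these formulas give
\[ \Theta = \theta_y + \Xi - \Xi'. \]
So $\Theta$ is a difference of characters of $\QQ[G\times T]$-modules.

By Lemma~\ref{lem:roomG}, a non-linear irreducible character $\chi$ of $G$ has degree at least $p>2$. By \eqref{eq:room} with $\beta=0$ and $\eta=1$, it satisfies $\sum_t\chi^\natural(t) \neq 0$.

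\item \emph{Primes $\ell$ different from $p$ and $q$.} Here $\Theta$ vanishes on the $\ell$-singular elements, and we take $L=0$. If $\dim V>1$, then \eqref{eq:ineq} follows from \eqref{eq:room}. If $\dim V = 1$, then $\varphi_V^\natural$ is a linear character of $T$, so \eqref{eq:ineq} holds as well.

\item \emph{The prime $p$.} Choose a $\ZZ_pH$-lattice $Y_p$ in $\QQ_p\otimes Y$, and put $L = \Ind_\Delta^{G\times T}Y_p$. Its restriction to $G$ is induced from the $q$-group $N_0$, so it is projective.

Its character agrees with $\Theta$ on $G \times\langle u\rangle$. Let $(g,t)$ be $p$-singular with $t \notin\langle u\rangle$. Then $t$ is a $q$-element and $g$ is $p$-singular. So $\Theta(g,t) = 0$. The character of $L$ vanishes there too, because every element of $\Delta$ lying over a $q$-element of $T$ is a $q$-element.

For a simple $k_pG$-module $V$ we have $L(V) \simeq (V\otimes Y_p)^{N_0}$, with $T$ acting as $H/N_0$. If $\dim V=1$, then Lemma~\ref{lem:Y} gives $\beta_{L,V} = \varphi_V^\natural$. So \eqref{eq:ineq} holds with equality.

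Let $\dim V = n>1$. Since $Y_p$ is regular over $N_0$ and trivial over $\langle x\rangle$, the Jordan form of $u$ on $L(V)$ is that of $x$ on $V$. The algebra $k_pT$ is the Brauer tree algebra of a star with $m$ edges. Its non-projective indecomposable modules have dimension less than $p$. So the non-projective summands of $L(V)$ contain no Jordan block of size $p$. By Lemma~\ref{lem:roomG} we get $\beta_{L,V}(1) \leq \varepsilon n$, and \eqref{eq:ineq} follows from \eqref{eq:room}.

\item \emph{The prime $q$.} Take for $L$ the lattice $\ZZ_qG$ in $\QQ_q\otimes M_y$. Its character agrees with $\Theta$ at $(g,t)$ for $t \notin\langle u\rangle$. For $t \in\langle u\rangle$, both functions vanish unless $g \in G$ is $q$-regular. So they agree on all $q$-singular elements.

Let $V$ be a simple $k_qG$-module. Then $N$ acts trivially on $V$, so $V$ is an $S$-module. The module $L(V)$ is $V$ with $u$ acting trivially and $v$ acting as $w$. By Lemma~\ref{lem:w}(a), we may let $v$ act as itself instead.

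Now restrict $V$ to the subgroup $T$ of $S$. This gives $V = V^{\langle u\rangle}\oplus P$, where $P = (1-u)V$. The module $P$ is free over $\langle v\rangle$, because $\langle v\rangle$ permutes the non-trivial eigenvalues of $u$ freely. Hence both $P$ and the inflation of its restriction to $\langle v\rangle$ are projective $k_qT$-modules. It follows that $L(V)$ and the restriction of $V$ to $T$ are isomorphic up to projective summands.

The $q$-regular elements of $T$ are the powers of $u$, so the Brauer character of this restriction is $\varphi_V^\natural$. Thus $\varphi_V^\natural-\beta_{L,V}$ is the Brauer character of a projective module. Proposition~\ref{prop:serre}(c) now gives \eqref{eq:ineq}.
\end{enumerate}

Theorem~\ref{th:criterion} provides an embedding $\iota\colon T \to \V(\ZZ G)$. For $t \in T$, every character of $G$ takes the same values on $\iota(t)^i$ and $(t^\natural)^i$ for all $i$. So the two $\QQ[G\times\langle t\rangle]$-module structures on $\QQ G$ defined by $\iota(t)$ and by $t^\natural$ are isomorphic. This means that $\iota(t)$ and $t^\natural$ are conjugate by a unit of $\QQ G$.
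\end{proof}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The group $G$ has exactly one non-abelian composition factor. By the result of \cite{PRV} quoted in the introduction, at least one is necessary.
\item We do not settle the case $m=2$, that is, the dihedral groups of order $2p$. The assumption $m>2$ is used to find $w$ in Lemma~\ref{lem:w}, and again in Lemmas~\ref{lem:ext} and \ref{lem:Y}.
\item Theorem~\ref{th:main} has no bearing on the N-prime graph of \cite{PRV, Ve}. That graph records only whether the normalizer of some subgroup of order $p$ contains an element of order $q$. In our group $\langle h\rangle$ contains such an element, but it centralizes $x$ when $m=q$.
\end{enumerate}
\end{remark}

\end{document}
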